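\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\OL}{\mathsf{O}^L}
\newcommand{\OR}{\mathsf{O}^R}
\newcommand{\SL}{\mathsf{S}^L}
\newcommand{\SR}{\mathsf{S}^R}
\newcommand{\DL}{\mathsf{D}^L}
\newcommand{\DR}{\mathsf{D}^R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Tilings of Dented Benzels via Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{stone} is a triangle of three cells in the hexagonal grid. Defant, Li, Propp, and Young showed that the $(a,b)$-benzel has exactly one tiling by stones when $a+b\equiv1\pmod 3$. We count the stone tilings of every region obtained from such a benzel by deleting an arbitrary set of its outermost cells. The answer is a sum of Schubert intersection numbers on a Grassmannian. As a consequence, every Littlewood--Richardson coefficient counts the stone tilings of an explicit region without holes, and so does the number of graphs with any prescribed degree sequence. We also obtain product formulas, as well as a randomized polynomial-time algorithm that decides whether a dented benzel can be tiled by stones.
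\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A \dfn{stone} is a union of three mutually adjacent cells of the hexagonal grid, and a \dfn{bone} is a union of three consecutive cells in a line. Conway and Lagarias \cite{CL} determined which triangular regions can be tiled by stones, using a group-theoretic obstruction that Thurston \cite{Thurston} later recast geometrically. In the physics literature, stone tilings are known as triangular trimer covers; Verberkmoes and Nienhuis \cite{VN} computed their entropy with the Bethe ansatz.

Propp \cite{Propp} introduced regions called \emph{benzels} in the hope of finding exact formulas for trimer covers like those known for domino and lozenge tilings. Several of his conjectures were proved by Defant, Li, Propp, and Young \cite{DLPY}, by the same authors with Foster \cite{DFLPY}, and by Byun, Ciucu, and Lee \cite{BCL}. The tilings counted in those papers use two kinds of bones, and they can be compressed into perfect matchings. For stones alone, the benzels themselves offer little to count: when $a+b\equiv1\pmod3$, the $(a,b)$-benzel has just one tiling \cite[Theorem~1.1]{DLPY}.

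The theory of lozenge tilings suggests cutting dents in the boundary. The tilings of a trapezoid with arbitrary dents along one side are counted by the dimension of an irreducible representation of $\GL_n$ (see \cite{CLP}), and this fact underlies much of that theory. In this article, we prove a counterpart for stones, with arbitrary dents along all six sides of a benzel.

Fix integers $a$ and $b$ with $2\le a\le2b$, $2\le b\le 2a$, and $a+b\equiv1\pmod 3$, and put
\[N=a-1\qquad\text{and}\qquad m=\frac{a+b-4}{3}.\]
The congruence forces $b\le 2a-2$ and $a\le 2b-2$, so $m\le N-1\le 2m$. In \cite{Propp}, cells are indexed by integer triples $(i,j,k)$ with sum $1$, and the \dfn{$(a,b)$-benzel} is cut out by the inequalities $1-a\le j-i,\,k-j,\,i-k\le b-1$. We will use the coordinates $(c_1,c_2,c_3)=(k-j+N,\,j-i+N,\,i-k+N)$ instead. The cells are then the integer triples with $c_1+c_2+c_3=3N$ and $c_1-c_2\equiv1\pmod3$. Two cells are adjacent when their difference is a permutation of $\pm(2,-1,-1)$, and the benzel consists of the cells whose coordinates all lie between $0$ and $3m+2$.

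The three coordinates of a cell are distinct modulo $3$. If $c_i=3t+1$, we say that the cell has \dfn{color} $i$ and \dfn{label} $t$. A \dfn{rim cell} is a cell of the benzel with a coordinate equal to $0$ or $3m+2$; these are the outermost cells along the six sides. We will see that there is exactly one rim cell with each color and each label in $\{0,\dots,m\}$. Given $I,J,K\subseteq\{0,\dots,m\}$, we form a \dfn{dented benzel} by deleting the rim cells of colors $1$, $2$, and $3$ whose labels lie in $I$, $J$, and $K$, respectively. This region has no holes. Let $T_{a,b}(I,J,K)$ be the number of ways to tile it by stones, with both orientations allowed.

Every stone has one cell of each color, so there are no tilings unless $I$, $J$, and $K$ have the same size $n$. In that case, we read the three sets as bead positions on an abacus:
\[I=\{\lambda_i+n-i\}_{i=1}^n,\qquad J=\{\mu_i+n-i\}_{i=1}^n,\qquad K=\{\nu_i+n-i\}_{i=1}^n.\]
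The partitions $\lambda,\mu,\nu$ fit in an $n\times(N-n)$ rectangle. Let $\nu^\vee=(N-n-\nu_n,\dots,N-n-\nu_1)$. We write $s_\lambda$ for the Schur polynomial in $x_1,\dots,x_n$ and $\sigma_\lambda$ for the Schubert class on the Grassmannian $\mathrm{Gr}(n,N)$. Call a partition $\rho$ \dfn{almost symmetric} if $\rho_i'=\rho_i+1$ for all $1\le i\le d$, where $\rho'$ is the conjugate of $\rho$ and $d$ is the size of its Durfee square.

\begin{theorem}\label{thm:main}
If $|I|=|J|=|K|=n$, then $T_{a,b}(I,J,K)$ is the coefficient of $s_{\nu^\vee}$ in the Schur expansion of
\[s_\lambda\,s_\mu\prod_{1\le i<j\le n}(1+x_ix_j).\]
Equivalently,
\[T_{a,b}(I,J,K)=\sum_\rho\int_{\mathrm{Gr}(n,N)}\sigma_\lambda\sigma_\mu\sigma_\nu\sigma_\rho,\]
where the sum is over the almost symmetric partitions $\rho$ that fit in an $n\times(N-n)$ rectangle.
\end{theorem}

When $n=0$, we recover the unique tiling of the benzel. In general, the formula shows that $T_{a,b}(I,J,K)$ is invariant under all six permutations of $I,J,K$, although only the cyclic ones come from rotating the region. It also shows that a tiling can exist only if the \dfn{excess}
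\[k=\tfrac12\bigl(n(N-n)-|\lambda|-|\mu|-|\nu|\bigr)\]
is a nonnegative integer. The case $k=0$ is already substantial.

\begin{corollary}\label{cor:LR}
If $k=0$, then $T_{a,b}(I,J,K)$ is the Littlewood--Richardson coefficient $c_{\lambda\mu}^{\nu^\vee}$, and every Littlewood--Richardson coefficient arises in this way. Such a dented benzel can be tiled by stones if and only if there exist $n\times n$ Hermitian matrices with spectra $\lambda$, $\mu$, and $\nu$ whose sum is $N-n$ times the identity.
\end{corollary}

Positive excess brings in a different kind of combinatorics. Let $J_1<\dots<J_n$ be the elements of $J$, and let $E_1<\dots<E_n$ be the elements of $\{N-1-r:r\in K\}$. We say that the dents are \dfn{separated} if $J_1\le E_1<J_2\le E_2<\dots<J_n\le E_n$.

\begin{theorem}\label{thm:separated}
Suppose the dents are separated, and let $d_j=E_j-J_j$.
\begin{enumerate}
\item If $I=\{0,\dots,n-1\}$, then $T_{a,b}(I,J,K)$ is the number of simple graphs on $\{1,\dots,n\}$ in which each vertex $j$ has degree $d_j$. Every degree sequence arises in this way.
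\item If $n\ge2$, the excess $k$ is a nonnegative integer, and $d_j\ge\lambda_2+n-1$ for all $j$, then
\[T_{a,b}(I,J,K)=\binom{n(n-1)/2}{k}\prod_{2\le i<j\le n}\frac{\lambda_i-\lambda_j+j-i}{j-i}.\]
\end{enumerate}
\end{theorem}

Thus, a complete criterion for tileability by stones has to contain both Horn's eigenvalue problem and the problem of recognizing degree sequences. For dented benzels, there is nevertheless an efficient test.

\begin{theorem}\label{thm:algorithm}
There is a randomized algorithm, running in time polynomial in $N$, that decides whether a dented benzel can be tiled by stones. It always rejects a region that cannot be tiled, and it accepts a region that can be tiled with probability at least $1/2$.
\end{theorem}

We do not obtain a deterministic algorithm, and we do not settle the tileability problem for arbitrary simply-connected regions.

Our approach is to encode a tiling as a family of nonintersecting paths whose steps carry decorations, with a rule that couples each path to its neighbors. This coupling prevents a direct use of the Gessel--Viennot determinant \cite{GV}. However, if we keep the coupling and allow the paths to intersect, then the generating function factors, in the manner of Tokuyama's formula \cite{Tokuyama}. The key observation is that when two paths first collide, what remains of them is a fresh instance of the same coupled system. The colliding families therefore cancel, as in proofs of the Littlewood--Richardson rule by sign-reversing involutions \cite{RS}.

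There are precedents for a link between these tilings and Schubert calculus. Verberkmoes and Nienhuis \cite{VN} viewed stone tilings as honeycomb networks of domain walls and noted the resemblance to tilings by squares and triangles. The honeycombs of Knutson and Tao \cite{KT} are counted by Littlewood--Richardson coefficients, and so are the square-triangle mosaics of Purbhoo \cite{Purbhoo}. The case $k=0$ of \cref{thm:main} can be seen as a realization of those models by stones.

In \cref{SecTransfer}, we replace the benzel by a parallelogram. \cref{SecWeave} encodes tilings by paths, and \cref{SecCount} computes their generating function. We prove \cref{thm:main} and \cref{cor:LR} in \cref{SecMain}, \cref{thm:separated} in \cref{SecSeparated}, and \cref{thm:algorithm} in \cref{SecAlgorithm}.

\section{Transferring Tilings to a Parallelogram}\label{SecTransfer}

Let $M=N-1$. A \dfn{site} is an integer triple $s=(p,q,r)$ with $p+q+r=M$. Set
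\[f_1=(0,1,-1),\qquad f_2=(-1,0,1),\qquad f_3=(1,-1,0),\]
with indices read modulo $3$. Each cell of color $i$ can be written uniquely as
\[[s,i]=3s+(1,1,1)-f_i\]
for a site $s$, and its label is the $i$-th coordinate of $s$. Cells of the same color are never adjacent. Since $[s',i+1]-[s,i]=3(s'-s)+f_i-f_{i+1}$, the cells $[s,i]$ and $[s',i+1]$ are adjacent exactly when $s'-s\in\{0,f_{i+1},-f_i\}$. It follows that the six stones containing $[s,3]$ are the following.
\begin{equation}\label{eq:stones}
\begin{array}{c|cccccc}
\text{type}&\OL&\OR&\SL&\SR&\DL&\DR\\ \hline
\text{site of the cell of color }2&s&s&s+f_2&s+f_2&s-f_3&s-f_3\\
\text{site of the cell of color }1&s&s+f_1&s&s-f_3&s-f_3&s+f_1
\end{array}
\end{equation}

An \dfn{$i$-line} is the set of all sites with a given $i$-th coordinate; we traverse it in the direction $f_i$. The $1$-lines, $2$-lines, and $3$-lines whose constant coordinates lie in $I$, $J$, and $K$, respectively, will be called \dfn{marked}. Given finite intervals of integers $P,Q,R$, let $H$ be the set of sites in $P\times Q\times R$. If every marked line meets $H$, we define a region $H(I,J,K)$ as follows: take all three cells of every site in $H$, and for each marked $i$-line, delete the cell $[s,i]$, where $s$ is the first site of that line in $H$.

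Consider $P=Q=R=\{0,\dots,m\}$. The cells of the sites in $H$ make up the benzel. Because $m\le M\le 2m$, every line whose constant coordinate lies in $\{0,\dots,m\}$ meets $H$. The cell $[(p,q,r),1]=(3p+1,3q,3r+2)$ is a rim cell if and only if $q=0$ or $r=m$, and this says precisely that $(p,q,r)$ is the first site of its $1$-line in $H$. The other colors behave in the same way. Hence, there is one rim cell for each color and label, and $H(I,J,K)$ is the dented benzel.

\begin{lemma}\label{lem:enlarge}
Extending one of the intervals $P,Q,R$ by one element does not change the number of stone tilings of $H(I,J,K)$.
\end{lemma}

\begin{proof}
The maps $(p,q,r)\mapsto(r,p,q)$ and $(p,q,r)\mapsto(-q,-p,-r)$ permute $f_1,f_2,f_3$, so they induce congruences between regions of the kind just defined. (The second map changes the value of $M$, which plays no role in this proof.) We may therefore assume that $R$ is extended downward. Let $\Sigma$ be the set of new sites, and let $H'=H\cup\Sigma$.

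The deleted cells of colors $1$ and $3$ are the same for $H'$ as for $H$. If a marked $2$-line meets $\Sigma$ at $s$, then its first site in $H'$ is $s$, and its first site in $H$ is $s+f_2$.

Consider a tiling of $H'(I,J,K)$. We claim that for every $s\in\Sigma$, the cells $[s,3]$ and $[s,1]$ lie in the same stone. We use induction on the first coordinate of $s$. By \eqref{eq:stones}, the stone containing $[s,3]$ has its cell of color $1$ at $s$, $s+f_1$, or $s-f_3$. The site $s+f_1$ is not in $H'$. The site $s-f_3$ either is not in $H'$ or is a site of $\Sigma$ to which the induction hypothesis applies. This proves the claim, so the stone containing $[s,3]$ has type $\OL$ or $\SL$.

If $[s,2]$ has been deleted, the type must be $\SL$. Otherwise, the stone containing $[s,2]$ has its cell of color $3$ at $s$, $s+f_3$, or $s-f_2$. The last of these is not in $H'$. The second is impossible, since it would give a stone of type $\DL$ or $\DR$ at a site of $\Sigma$. Hence, the type is $\OL$. Removing these forced stones from $H'(I,J,K)$ leaves exactly $H(I,J,K)$.
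\end{proof}

By \cref{lem:enlarge}, we may take $P=Q=\{0,\dots,M\}$ and $R=\{-M,\dots,M\}$. From now on, we abbreviate the site $(p,q,r)$ to $(p,q)$, and we call $p$ its \dfn{row} and $q$ its \dfn{position}. We picture row $M$ at the top, with positions increasing to the right. If $s=(p,q)$, then
\[s+f_1=(p,q+1),\qquad s+f_2=(p-1,q),\qquad s-f_3=(p-1,q+1).\]
We have shown that $T_{a,b}(I,J,K)$ counts the stone tilings of the region $\Pi$ formed by the cells of all sites $(p,q)$ with $0\le p,q\le M$, except for
\[[(p,0),1]\quad(p\in I),\qquad [(M,J_j),2]\quad(1\le j\le n),\qquad [(0,E_j),3]\quad(1\le j\le n).\]

\section{The Weave Bijection}\label{SecWeave}

A \dfn{route} of height $h$ is a word of length $h$ in the letters $\SL,\SR,\DL,\DR$. We think of its letters as steps that descend from row $h$ to row $0$, one row at a time. Each letter \dfn{serves} one row on one side. The side, left or right, is given by the superscript. The letters $\SL$ and $\DR$ serve the row that they leave, while $\SR$ and $\DL$ serve the row that they enter.

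For $A,A'\subseteq\{0,\dots,h\}$, we say that a route has \dfn{type} $(A,A')$ if
\begin{itemize}
\item on the left, it serves each row outside $A$ exactly once and serves no row in $A$;
\item on the right, it serves each row in $A'$ exactly once and serves no other row.
\end{itemize}
A \dfn{weave} is a sequence of $n$ routes of height $M$ whose types are
\[(A_0,A_1),\ (A_1,A_2),\ \dots,\ (A_{n-1},A_n)\]
for some sets $A_j$ with $A_0=I$ and $A_n=\emptyset$. In particular, each row is served exactly once between any two consecutive routes.

The \dfn{$j$-th path} of a weave starts at the site $(M,J_j)$ and follows the $j$-th route. A letter $\SL$ or $\SR$ leaves the position unchanged, and a letter $\DL$ or $\DR$ increases it by $1$. Note that the definition of a weave makes no reference to positions, so its paths may intersect. We call a weave \dfn{proper} if its paths are pairwise disjoint and the $j$-th path ends at $(0,E_j)$ for each $j$.

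\begin{proposition}\label{prop:weave}
The stone tilings of $\Pi$ are in bijection with the proper weaves.
\end{proposition}

\begin{proof}
Given a tiling, draw an arrow from $s$ to $s'$ whenever $s\ne s'$ and the cells $[s,3]$ and $[s',2]$ lie in the same stone. Decorate the arrow with the type of that stone. Suppose $s$ is a site at which no stone contains both $[s,2]$ and $[s,3]$. Then $s$ has one incoming arrow unless $[s,2]$ has been deleted, and it has one outgoing arrow unless $[s,3]$ has been deleted. All other sites meet no arrows. Hence, the arrows form $n$ disjoint paths from the sites $(M,J_j)$ to the sites $(0,E_j)$. A step changes the position by $0$ or $1$, so disjoint paths keep their left-to-right order, and the $j$-th path ends at $(0,E_j)$.

Conversely, fix $n$ such paths with decorated steps. We determine when they come from a tiling. By \eqref{eq:stones}, the stone of a step that serves row $p$ on the left uses the cell of color $1$ at the site of its path in row $p$. The stone of a step that serves row $p$ on the right uses the cell of color $1$ at the next site to the right. At each site $(p,q)$ that is on no path, we must place a stone of type $\OL$ or $\OR$, which uses the cell of color $1$ at $(p,q)$ or $(p,q+1)$, respectively. These stones cover the cells of colors $2$ and $3$ correctly, so only color $1$ remains to be checked.

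Fix a row $p$, and let $q_1<\dots<q_n$ be the positions of the paths in it. The cells of color $1$ in this row fall into the segments
\[[0,q_1],\quad(q_1,q_2],\quad\dots,\quad(q_{n-1},q_n],\quad(q_n,M].\]
The segment $(q_j,q_{j+1}]$ has one more cell than it has sites off the paths, so exactly one step must use one of its cells. That step either belongs to path $j$ and serves row $p$ on the right, or belongs to path $j+1$ and serves row $p$ on the left. In the first case, it uses the leftmost cell, and all other stones of the segment must have type $\OR$. In the second case, it uses the rightmost cell, and all other stones must have type $\OL$. Either way, the segment can be completed in exactly one way.

The same count shows that the first path must serve row $p$ on the left exactly once if $p\notin I$ and not at all if $p\in I$, and that the last path cannot serve row $p$ on the right. The two outer segments can then be completed uniquely as well. (If $n=0$, the row is a single segment, and all its stones have type $\OL$.) These conditions say exactly that the decorations form a weave.
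\end{proof}

\begin{example}
Take the $(4,6)$-benzel, so that $N=3$, and let $I=J=K=\{0,1\}$. Then $(E_1,E_2)=(1,2)$. There are two weaves, namely $(\SL\DR,\SL\DL)$ and $(\SL\SR,\SL\SL)$, and only the first is proper. The dented benzel therefore has one tiling. This agrees with \cref{thm:main}, since $\lambda=\mu=\nu=\emptyset$, $\nu^\vee=(1,1)$, and $1+x_1x_2=s_\emptyset+s_{(1,1)}$.
\end{example}

\section{Counting Weaves}\label{SecCount}

Give a route the weight $x^t$, where $t$ is the number of its letters equal to $\DL$ or $\DR$. Let $Z_h(A,A';x)$ be the total weight of the routes of height $h$ and type $(A,A')$. Counting letters shows that such a route satisfies $h=(h+1-|A|)+|A'|$, so $|A'|=|A|-1$. For a set $A=\{\alpha_1>\dots>\alpha_\ell\}$, we write
\[\Delta_A(z_1,\dots,z_\ell)=\det\bigl(z_i^{\alpha_j}\bigr)_{i,j=1}^\ell.\]

\begin{lemma}\label{lem:one}
If $A\subseteq\{0,\dots,h\}$ has $\ell\ge1$ elements, then
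\[\sum_{A'}Z_h(A,A';x)\,\Delta_{A'}(z_1,\dots,z_{\ell-1})=\Delta_A(x,z_1,\dots,z_{\ell-1})\prod_{i=1}^{\ell-1}\frac{1+xz_i}{x-z_i}.\]
\end{lemma}

\begin{proof}
We first describe the routes that satisfy the condition on the left. A row can be served on the left only by a letter $\SL$ leaving it or a letter $\DL$ entering it. Working down from row $h$, we see that all letters above row $\alpha_1$ are $\SL$. Working up from row $0$, we see that all letters below row $\alpha_\ell$ are $\DL$; these contribute $x^{\alpha_\ell}$.

Between rows $\alpha_j$ and $\alpha_{j+1}$, there are $\alpha_j-\alpha_{j+1}$ letters. On the left, they must serve the $\alpha_j-\alpha_{j+1}-1$ intermediate rows and no others. Thus, exactly one of them has superscript $R$, and the block has the form
\[\DL\cdots\DL\;\mathsf X\;\SL\cdots\SL\qquad\text{with }\mathsf X\in\{\SR,\DR\}.\]
Suppose $\mathsf X$ leaves row $t$, where $\alpha_{j+1}<t\le\alpha_j$, and let $u_j$ be the row that it serves. If $\mathsf X=\SR$, then $u_j=t-1$ and the block has weight $x^{\alpha_j-t}$. If $\mathsf X=\DR$, then $u_j=t$ and the block has weight $x^{\alpha_j-t+1}$.

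We have $u_1\ge\dots\ge u_{\ell-1}$. The route has a type $(A,A')$ if and only if these rows are distinct, in which case $\Delta_{A'}=\det(z_i^{u_j})$. This determinant vanishes when two of the rows coincide, so we may sum over all choices of the blocks independently. By linearity in each column, the left side of the desired identity is $x^{\alpha_\ell}$ times the determinant whose $(i,j)$ entry is
\[(1+xz_i)\sum_{t=\alpha_{j+1}+1}^{\alpha_j}x^{\alpha_j-t}z_i^{t-1}=\frac{1+xz_i}{x-z_i}\Bigl(x^{\alpha_j-\alpha_{j+1}}z_i^{\alpha_{j+1}}-z_i^{\alpha_j}\Bigr).\]
Now consider the matrix defining $\Delta_A(x,z_1,\dots,z_{\ell-1})$. For $j=1,\dots,\ell-1$ in turn, subtract $x^{\alpha_j-\alpha_{j+1}}$ times column $j+1$ from column $j$. The first row becomes $(0,\dots,0,x^{\alpha_\ell})$, and expanding along it gives
\[\Delta_A(x,z_1,\dots,z_{\ell-1})=x^{\alpha_\ell}\det\Bigl(x^{\alpha_j-\alpha_{j+1}}z_i^{\alpha_{j+1}}-z_i^{\alpha_j}\Bigr)_{i,j=1}^{\ell-1}.\qedhere\]
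\end{proof}

Let $F(x_1,\dots,x_n)$ be the total weight of all weaves, where the $j$-th route is weighted using $x_j$.

\begin{corollary}\label{cor:F}
We have $F=s_\lambda\prod_{1\le i<j\le n}(1+x_ix_j)$.
\end{corollary}

\begin{proof}
Applying \cref{lem:one} to the routes $n,n-1,\dots,1$ in turn yields
\[F=\Delta_I(x_1,\dots,x_n)\prod_{i<j}\frac{1+x_ix_j}{x_i-x_j}.\]
The result follows from the bialternant formula for $s_\lambda$.
\end{proof}

\begin{corollary}\label{cor:two}
For all $h\ge0$ and $A,A''\subseteq\{0,\dots,h\}$, the polynomial
\[Z_h^{(2)}(A,A'';x,y)=\sum_{A'}Z_h(A,A';x)\,Z_h(A',A'';y)\]
is symmetric in $x$ and $y$.
\end{corollary}

\begin{proof}
The polynomial is zero unless $|A|=|A''|+2$. Let $\ell=|A|\ge2$ and $\mathbf z=(z_1,\dots,z_{\ell-2})$. Two applications of \cref{lem:one} give
\[\sum_{A''}Z_h^{(2)}(A,A'';x,y)\,\Delta_{A''}(\mathbf z)=\Delta_A(x,y,\mathbf z)\,\frac{1+xy}{x-y}\prod_{i=1}^{\ell-2}\frac{(1+xz_i)(1+yz_i)}{(x-z_i)(y-z_i)}.\]
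The right side is symmetric in $x$ and $y$, and the polynomials $\Delta_{A''}(\mathbf z)$ are linearly independent.
\end{proof}

\section{Tilings of Dented Benzels Using Only Stones}\label{SecMain}

Let $\pi_j(W)$ be the position at which the $j$-th path of a weave $W$ ends. If there is a permutation $w$ such that $\pi_j(W)=E_{w(j)}$ for all $j$, we set $\sgn(W)=\sgn(w)$. Otherwise, we set $\sgn(W)=0$.

\begin{proposition}\label{prop:cancel}
The number of proper weaves is $\sum_W\sgn(W)$, where the sum is over all weaves.
\end{proposition}

\begin{proof}
Disjoint paths keep their order. Hence, a weave with disjoint paths has sign $1$ if it is proper and sign $0$ if it is not. We must show that the remaining weaves contribute $0$ in total.

Let $W$ be a weave with two intersecting paths, and let $p$ be the highest row containing an intersection. Then $p<M$, and the positions of the paths are strictly increasing in row $p+1$ and weakly increasing in row $p$. Let $j$ be the smallest index such that paths $j$ and $j+1$ meet in row $p$. Path $j$ must enter this row by a letter $\DL$ or $\DR$, and path $j+1$ must enter it by a letter $\SL$ or $\SR$.

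Let $\mathcal C$ be the set of weaves that agree with $W$ except possibly in the last $p$ letters of routes $j$ and $j+1$. All weaves in $\mathcal C$ have the same values of $p$ and $j$, so the sets $\mathcal C$ obtained in this way partition the weaves with intersecting paths. They also have the same sets $A_{j-1}$ and $A_{j+1}$, since these are determined by the other routes and by the requirements $A_0=I$ and $A_n=\emptyset$.

The last $p$ letters of a route serve only rows $0,\dots,p$. Among the fixed letters of routes $j$ and $j+1$, only the two that enter row $p$ could serve any of these rows. However, \emph{neither of them serves row $p$ on the side that lies between the two routes}, because $\DR$ and $\SL$ serve the row that they leave. Define
\[A=A_{j-1}\cap\{0,\dots,p\}\qquad\text{and}\qquad A''=A_{j+1}\cap\{0,\dots,p\},\]
except that we add $p$ to $A$ if route $j$ enters row $p$ by $\DL$, and we remove $p$ from $A''$ if route $j+1$ enters row $p$ by $\SR$. Then a choice of the last $p$ letters of the two routes produces a weave if and only if these letters form two routes of height $p$ with types $(A,A')$ and $(A',A'')$ for some $A'$.

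It follows that if $q$ is the position at which the two paths meet, then
\[\sum_{W'\in\mathcal C}x^{\pi_j(W')}y^{\pi_{j+1}(W')}=(xy)^q\,Z_p^{(2)}(A,A'';x,y).\]
This is symmetric in $x$ and $y$ by \cref{cor:two}. The other $n-2$ endpoints are constant on $\mathcal C$, and exchanging the values of $\pi_j$ and $\pi_{j+1}$ negates the sign. Hence, the signs of the weaves in $\mathcal C$ sum to $0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{lem:enlarge,prop:weave,prop:cancel}, we have $T_{a,b}(I,J,K)=\sum_W\sgn(W)$. The generating function of weaves by their endpoints is
\[\sum_Wx_1^{\pi_1(W)}\cdots x_n^{\pi_n(W)}=x_1^{J_1}\cdots x_n^{J_n}\,F.\]
Since $F$ is symmetric, the signed sum equals the coefficient of $x_1^{E_1}\cdots x_n^{E_n}$ in $\det(x_i^{J_j})\,F$. Write $s_\mu F=\sum_\kappa c_\kappa s_\kappa$. As $J_j=\mu_{n+1-j}+j-1$, the bialternant formula gives
\[\det\bigl(x_i^{J_j}\bigr)\,F=\sum_\kappa c_\kappa\det\bigl(x_i^{\kappa_{n+1-j}+j-1}\bigr).\]
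We have $E_j=N-1-(\nu_j+n-j)=\nu^\vee_{n+1-j}+j-1$, so the desired coefficient is $c_{\nu^\vee}$. Together with \cref{cor:F}, this proves the first statement.

Littlewood's identity \cite[Chapter~I.5, Example~9]{Macdonald} states that $\prod_{i<j}(1+x_ix_j)=\sum_\rho s_\rho$, summed over the almost symmetric partitions. The coefficient of $s_{\nu^\vee}$ in $s_\lambda s_\mu s_\rho$ is $\int\sigma_\lambda\sigma_\mu\sigma_\nu\sigma_\rho$ when $\rho$ fits in the $n\times(N-n)$ rectangle, and it is $0$ otherwise. This proves the second statement.
\end{proof}

\begin{proof}[Proof of \cref{cor:LR}]
If $k=0$, then only $\rho=\emptyset$ contributes. For the $(N+1,2N)$-benzel, we have $m=N-1$, so $\lambda$, $\mu$, and $\nu^\vee$ can be arbitrary partitions in the $n\times(N-n)$ rectangle. Finally, the theorems of Klyachko \cite{Klyachko} and Knutson and Tao \cite{KT} show that $c_{\lambda\mu}^{\nu^\vee}>0$ if and only if $\nu^\vee$ is the spectrum of a sum of two Hermitian matrices with spectra $\lambda$ and $\mu$.
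\end{proof}

\begin{remark}
Fix $I$ and $J$, and use the $(N+1,2N)$-benzel with $N\ge\lambda_1+\mu_1+2n-1$. Every Schur polynomial in $s_\mu F$ then has the form $s_{\nu^\vee}$. Setting all variables equal to $1$ and using $s_{\nu^\vee}(1^n)=s_\nu(1^n)$, we obtain
\[\sum_KT_{a,b}(I,J,K)\,s_\nu(1^n)=2^{n(n-1)/2}\,s_\lambda(1^n)\,s_\mu(1^n).\]
The three Schur specializations count lozenge tilings of dented trapezoids \cite{CLP}, and the power of $2$ counts domino tilings of the Aztec diamond of order $n-1$ \cite{EKLP}.
\end{remark}

\section{Separated Dents}\label{SecSeparated}

When the dents are separated, there is no need for cancellation.

\begin{proof}[Proof of \cref{thm:separated}]
A path from $(M,J_j)$ to $(0,E_j)$ stays between positions $J_j$ and $E_j$. These intervals are disjoint, so every weave with the correct endpoints is proper. By \cref{prop:weave} and \cref{cor:F}, the number of tilings is the coefficient of $x_1^{d_1}\cdots x_n^{d_n}$ in
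\[s_\lambda\prod_{i<j}(1+x_ix_j)=s_\lambda\sum_\Gamma x_1^{\deg_\Gamma(1)}\cdots x_n^{\deg_\Gamma(n)},\]
where $\Gamma$ ranges over the simple graphs on $\{1,\dots,n\}$.

In part (1), we have $\lambda=\emptyset$, and the formula follows. To realize a given sequence $(d_1,\dots,d_n)\in\{0,\dots,n-1\}^n$, take the $(n^2+1,2n^2)$-benzel with $J_j=(j-1)n$ and $E_j=J_j+d_j$.

For part (2), note that $d_1+\dots+d_n=|\nu^\vee|-|\mu|=|\lambda|+2k$. Thus, only graphs with $k$ edges contribute. Such a graph $\Gamma$ contributes the number of semistandard tableaux of shape $\lambda$ in which each $j$ appears $d_j-\deg_\Gamma(j)$ times. All of these multiplicities are at least $\lambda_2$.

Deleting the first row of such a tableau leaves a semistandard tableau of shape $(\lambda_2,\dots,\lambda_n)$ with entries in $\{2,\dots,n\}$. We claim that this map is a bijection. Indeed, each entry appears at most $\lambda_2$ times in a tableau of the smaller shape, so the unused entries form a unique weakly increasing first row. That row begins with at least $\lambda_2$ copies of $1$, so the columns are strict. Each of the $\binom{n(n-1)/2}{k}$ graphs therefore contributes $s_{(\lambda_2,\dots,\lambda_n)}(1^{n-1})$, which is the stated product by Weyl's dimension formula.
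\end{proof}

\section{Deciding Tileability}\label{SecAlgorithm}

The sum in \cref{thm:main} can have exponentially many terms. We will group them by the size of the Durfee square of $\rho$ and test each group with a single Pfaffian.

Let $\ell=N-n$. If $n\ell=0$, there is exactly one tiling, so assume $n\ell>0$. Let $U=\mathbb C^n\otimes\mathbb C^\ell$, with standard basis $\{\varepsilon_{ij}\}$, and let $G=\GL_n\times\GL_\ell$ act on the exterior algebra $\bigwedge U$. For a partition $\kappa$ in the $n\times\ell$ rectangle, let $v_\kappa$ be the wedge product, in any fixed order, of the vectors $\varepsilon_{ij}$ indexed by the boxes $(i,j)$ of $\kappa$. We use two standard facts.

The first is the tangent-space criterion for Schubert intersections (see \cite{Belkale}). If $\kappa^1,\dots,\kappa^t$ fit in the rectangle and have total size $n\ell$, then
\begin{equation}\label{eq:transverse}
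\int_{\mathrm{Gr}(n,N)}\sigma_{\kappa^1}\cdots\sigma_{\kappa^t}>0\quad\Longleftrightarrow\quad g_1v_{\kappa^1}\wedge\dots\wedge g_tv_{\kappa^t}\ne0\ \text{ for some }g_1,\dots,g_t\in G.
\end{equation}
The second is skew Howe duality (see \cite{Howe}): the module $\bigwedge U$ is a direct sum of pairwise nonisomorphic irreducible modules, one for each $\kappa$, and the summand indexed by $\kappa$ is spanned by the orbit of $v_\kappa$. This holds for rectangles of all sizes.

For $0\le d\le\min(n-1,\ell)$, let $\mathcal F_d$ be the set of almost symmetric partitions in the $n\times\ell$ rectangle whose Durfee square has size $d$. Put $r=\min(n-1-d,\ell-d)$, and let $\Box$ be the rectangular partition with $d+1$ rows and $d$ columns. The members of $\mathcal F_d$ correspond to the partitions $\tau$ in a $d\times r$ rectangle: for each box $(i,j)$ of $\tau$, we add to $\Box$ the two boxes $(i,d+j)$ and $(d+1+j,i)$. Accordingly, for $1\le i\le d$ and $1\le j\le r$, we set $X_{ij}=\varepsilon_{i,d+j}$ and $Y_{ij}=\varepsilon_{d+1+j,i}$, and we define
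\[\omega_d=\sum_{i,j}X_{ij}\wedge Y_{ij}\qquad\text{and}\qquad\xi_d=v_\Box\wedge\exp(\omega_d).\]

\begin{lemma}\label{lem:span}
The orbit $G\xi_d$ and the union of the orbits $Gv_\rho$ for $\rho\in\mathcal F_d$ have the same linear span.
\end{lemma}

\begin{proof}
For a set $S$ of boxes of the $d\times r$ rectangle, let $X_S$ and $Y_S$ be the corresponding wedge products, taken in the same order. Then
\[\xi_d=v_\Box\wedge\sum_S\pm X_S\wedge Y_S,\]
where the sign depends only on $|S|$. The term indexed by a partition $\tau$ is $\pm v_\rho$ for the corresponding $\rho\in\mathcal F_d$. A Young diagram is the only set of boxes with its row and column sums, so this term is a weight component of $\xi_d$ for the diagonal torus of $G$. Hence, $v_\rho$ lies in the span of $G\xi_d$.

For the reverse inclusion, let $X$ and $Y$ be the spans of the $X_{ij}$ and the $Y_{ij}$. Skew Howe duality for $\GL_d\times\GL_r$ gives decompositions
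\[\textstyle\bigwedge X=\bigoplus_\tau\mathcal X_\tau\qquad\text{and}\qquad\bigwedge Y=\bigoplus_\tau\mathcal Y_\tau,\]
which correspond to each other under $X_{ij}\mapsto Y_{ij}$. The summands are defined over $\mathbb R$. They are mutually orthogonal for the inner product that makes the monomials orthonormal, because they are nonisomorphic and the group is closed under transposition. In each degree, the tensor $\sum_SX_S\otimes Y_S$ is unchanged if we replace the monomials by any real orthonormal basis. Choosing one adapted to the decomposition, we find that
\[\xi_d\in\sum_\tau v_\Box\wedge\mathcal X_\tau\wedge\mathcal Y_\tau.\]

Now $G$ contains two commuting copies of $\GL_d\times\GL_r$. One acts on rows $1,\dots,d$ and columns $d+1,\dots,d+r$. The other acts on columns $1,\dots,d$ and rows $d+2,\dots,d+1+r$. Each copy acts in the standard way on one of $X$ and $Y$, fixes the other pointwise, and multiplies $v_\Box$ by a scalar. Therefore, $v_\Box\wedge\mathcal X_\tau\wedge\mathcal Y_\tau$ is spanned by translates of $v_\Box\wedge X_\tau\wedge Y_\tau=\pm v_\rho$.
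\end{proof}

\begin{proof}[Proof of \cref{thm:algorithm}]
We reject immediately if $I$, $J$, and $K$ have different sizes. Otherwise, let $\Phi_d(g_1,g_2,g_3)$ be the coefficient of top degree in
\[g_1v_\lambda\wedge g_2v_\mu\wedge g_3v_\nu\wedge\xi_d.\]
This is a polynomial of degree at most $2n\ell$ in the entries of the six matrices that make up $g_1,g_2,g_3$.

An element of $G$ acts on the top exterior power by a nonzero scalar. Hence, $\Phi_d$ is not identically zero if and only if the top component of $g_1v_\lambda\wedge g_2v_\mu\wedge g_3v_\nu\wedge\xi$ is nonzero for some $g_1,g_2,g_3\in G$ and some $\xi$ in the span of $G\xi_d$. By \cref{lem:span} and \eqref{eq:transverse}, this happens if and only if $\int\sigma_\lambda\sigma_\mu\sigma_\nu\sigma_\rho>0$ for some $\rho\in\mathcal F_d$. All intersection numbers are nonnegative, so \cref{thm:main} shows that the dented benzel can be tiled if and only if some $\Phi_d$ is not identically zero.

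It remains to evaluate $\Phi_d$. Write
\[g_1v_\lambda\wedge g_2v_\mu\wedge g_3v_\nu\wedge v_\Box=u_1\wedge\dots\wedge u_t,\]
where the $u_i$ are the evident translates of basis vectors. If $n\ell-t$ is negative or odd, then $\Phi_d=0$. Otherwise, adjoin new basis vectors $\eta_1,\dots,\eta_t$ to $U$. Up to sign, $\Phi_d$ is the top coefficient of $\exp(\omega_d+\sum_iu_i\wedge\eta_i)$. That coefficient is the Pfaffian of
\[\begin{pmatrix}\Omega&B\\-B^{\mathsf T}&0\end{pmatrix},\]
where $\Omega$ is the skew-symmetric matrix of $\omega_d$ and $B$ has columns $u_1,\dots,u_t$. This matrix has at most $2n\ell$ rows, and its determinant is $\Phi_d^2$.

The algorithm chooses the entries of the six matrices independently and uniformly from $\{1,\dots,4n\ell\}$, computes this integer determinant for each $d$, and accepts if one of the determinants is nonzero. It runs in polynomial time, and it never accepts a region with no tilings. If some $\Phi_d$ is not identically zero, then the Schwartz--Zippel lemma \cite{Schwartz} shows that it vanishes at the chosen point with probability at most $1/2$.
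\end{proof}

\end{document}
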